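\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\vg}{\nabla^{\mathrm{v}}}
\newcommand{\hg}{\nabla^{\mathrm{h}}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Res}{Res}
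\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Elementary equivalence and rigidity of geometric random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ben-Neria, Kaplan and Zou proved that, under a definability hypothesis on a metric space, geometric random graphs on its generic dense subsets are elementarily equivalent. We prove this for every complete separable metric space without isolated points, with genericity in the sense of Baire category. We then show that the theory classifies Riemannian manifolds. It determines a closed manifold of dimension at least $2$ up to diffeomorphism if the radius exceeds $2$, and up to isometry if the convexity radius exceeds $18$. Apart from finitely many rescalings of each manifold, injectivity radius greater than $2$ suffices for isometry.
\end{abstract}

\maketitle

\section{Introduction}
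Bonato and Janssen \cite{BJ} turn a countable dense subset of a metric space $(X,d)$ into a \emph{geometric random graph} by tossing a coin for each pair of points at distance less than $1$, and joining the pair if the coin shows heads. Whether two such graphs are almost surely isomorphic depends delicately on the space \cite{BJ,BBGLW,AS}. Ben-Neria, Kaplan and Zou \cite{BKZ} found that the first-order theory behaves better. Their main theorem \cite[Theorem 3.3]{BKZ} assumes that $X$ and the relation $d(x,y)<1$ are definable in a structure in which containing a ball is a definable property of definable sets. It concludes that the graphs on dense ``independent'' subsets all have one theory. The chief examples are manifolds definable in o-minimal structures. They also ask how far this theory classifies the space. In that direction they show that, for certain spaces with a uniformly distributed measure, it determines the ratio of the total volume to that of a unit ball, and that in the o-minimal case its burden is at most the dimension \cite[Theorems 4.8 and 5.8]{BKZ}.

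This paper has two aims: to remove the definability hypothesis, and to address the classification question for closed Riemannian manifolds. All metric spaces will be separable and without isolated points. We write $B_r(x)$ and $\bar B_r(x)$ for open and closed balls. As in \cite{BKZ}, we replace randomness by a property from \cite{BJ} which the random graph has almost surely.

\begin{defn}\label{def:gec}
A graph on a dense set $S\subseteq X$ is \emph{geometrically existentially closed (g.e.c.)} if it satisfies the following two conditions.
\begin{itemize}
\item Adjacent vertices are at distance less than $1$.
\item Whenever $s\in S$ and $A_0,A_1\subseteq S\cap B_1(s)$ are finite and disjoint, every neighbourhood of $s$ contains a vertex $v\notin A_0\cup A_1$ which is adjacent to all of $A_1$ and to none of $A_0$.
\end{itemize}
\end{defn}

Manifolds are smooth, connected, without boundary and of positive dimension, and they carry the geodesic distance. For a closed (that is, compact) Riemannian manifold $M$, the \emph{radius} is $\rad(M)=\min_x\max_y d(x,y)$. The convexity and injectivity radii satisfy $2\conv(M)\leq\inj(M)\leq\rad(M)$; see \cite{Dibble} for the first inequality.

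In Section \ref{sec:ee} we attach a complete theory $T(X)$ to \emph{every} complete space $X$. For a comeagre set of sequences in $X$, every g.e.c.\ graph on the terms of the sequence is a model of $T(X)$ (Theorem \ref{thm:generic}). This rests on a necessary and sufficient condition for relative quantifier elimination (Theorem \ref{thm:criterion}), which also yields the main theorem of \cite{BKZ}. Category cannot be replaced by measure. There is a smooth metric on the $2$-sphere for which almost every uniform sample carries g.e.c.\ graphs with $2^{\aleph_0}$ different theories (Proposition \ref{prop:example}).

In Section \ref{sec:diffeo} we consider a closed Riemannian manifold $M$ with $\dim M\geq2$ and $\rad(M)>2$. We prove that if a g.e.c.\ graph on $M$ is elementarily equivalent to one on a complete Riemannian manifold $N$, then $M$ and $N$ are diffeomorphic. In fact $T(M)=T(N)$ exactly when some diffeomorphism preserves the relation $d(x,y)\leq1$ (Theorem \ref{thm:diffeo}). So the theory detects the dimension, the topology and the smooth structure.

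In Section \ref{sec:metric} we recover the metric. The manifold $N$ must be isometric to $M$ if $\conv(M)>18$, or if $\inj(M)>2$ and $M$ has no conjugate points. For an arbitrary closed manifold of dimension at least $2$, the same conclusion holds for all but finitely many of its rescalings with injectivity radius greater than $2$ (Theorem \ref{thm:isometry}). No symmetry, analyticity or curvature bound is assumed. We do not know whether these finitely many exceptions ever occur.

\begin{remark}\label{rem:AFKP}
Ackerman, Freer, Kruckman and Patel \cite[Example 3.1]{AFKP} showed that if the vertices are sampled from a fixed atomless measure and the edges are random, then there is an almost sure theory. Their result concerns almost every edge set, whereas Theorem \ref{thm:generic} concerns every g.e.c.\ edge set. Moreover, Proposition \ref{prop:example} shows that their theory can depend on the measure, even for smooth densities of full support on a surface.
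\end{remark}

\begin{remark}
On the geometric side, the closest work we know is that of Mainkar and Schmidt \cite{MS}. Generalizing the Beckman--Quarles theorem, they conjecture that a self-map of a complete Riemannian manifold of dimension at least $2$ which preserves one positive distance below the convexity radius is an isometry. They prove this under further hypotheses on the map or the manifold. Corollary \ref{cor:BQ} gives a case of the conjecture on every closed manifold. Riemannian metrics have also been reconstructed statistically from large finite random geometric graphs \cite{HJM}. That approach uses edge frequencies, which carry no information in an arbitrary g.e.c.\ graph.
\end{remark}

\section{Elementary equivalence}\label{sec:ee}

We first isolate the property of the vertex set which drives the argument of \cite{BKZ}, and show that it is also necessary. We then show that it holds generically in any complete space.

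Fix a relational language $\LL$ containing a binary symbol $B$ and not containing the edge symbol $E$. In an $\LL$-structure on a subset of a metric space, $B(x,y)$ is always interpreted as $d(x,y)<1$.

\begin{defn}
An $\LL$-structure $\cS$ on a dense set $S\subseteq X$ is \emph{spread} if, for every $\LL$-formula $\varphi(x,\bar y)$ and every tuple $\bar a$ from $S$, the set $\varphi(\cS,\bar a)$ is either contained in $\bar a$ or has non-empty interior in $S$.
\end{defn}

\begin{lem}\label{lem:free}
Let $S_0\subseteq S$ be countable dense subsets of $X$. There is a g.e.c.\ graph on $S$ which stays g.e.c.\ however the edges inside $S\setminus S_0$ are changed, provided that adjacent vertices remain at distance less than $1$.
\end{lem}
\begin{proof}
Join pairs at distance less than $1$ independently with probability $1/2$. Given $s,A_0,A_1$ as in Definition \ref{def:gec} and $k\geq 1$, there are infinitely many $v\in (S_0\cap B_{1/k}(s))\setminus(A_0\cup A_1)$ with $A_0\cup A_1\subseteq B_1(v)$. Each is correctly joined with probability $2^{-|A_0\cup A_1|}$, independently of the others. So almost surely each of these countably many requirements is met by a vertex of $S_0$.
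\end{proof}

\begin{thm}\label{thm:criterion}\leavevmode
\begin{enumerate}
\item For every $\LL\cup\{E\}$-formula $\varphi(\bar y)$ there is a Boolean combination of $\LL$-formulas and formulas $y_i\mathrel{E}y_j$ which is equivalent to $\varphi$ in $(\cS,E)$ whenever $\cS$ is spread and $E$ is g.e.c. In particular, if $\cS_1\equiv\cS_2$ are spread and $E_1,E_2$ are g.e.c., then $(\cS_1,E_1)\equiv(\cS_2,E_2)$.
\item A structure $\cS$ on a countable dense set is spread if and only if $(\cS,E_1,\bar a)\equiv(\cS,E_2,\bar a)$ for all g.e.c.\ edge sets $E_1,E_2$ and all finite tuples $\bar a$ on which they agree.
\end{enumerate}
\end{thm}
\begin{proof}
(1) By induction on $\varphi$, it is enough to treat
\[
\exists x\Big(\psi(x,\bar y)\land\bigwedge_{i\in I}x\mathrel{E}y_i\land\bigwedge_{j\in J}\neg\, x\mathrel{E}y_j\Big),
\]
where $\psi$ is an $\LL$-formula. The cases $x=y_i$ are handled by substitution. After splitting into further cases, we may assume that $\psi$ implies $x\notin\bar y$ and decides every $B(x,y_i)$. If it implies $\neg B(x,y_i)$ for some $i\in I$, the formula is false. Otherwise we claim that it is equivalent to
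\[
\exists x\,\psi(x,\bar y)\land\bigwedge_{i\in I,\,j\in J}y_i\neq y_j .
\]
One implication is clear. Suppose that $\bar a$ satisfies the second formula. Since $\cS$ is spread, $\psi(\cS,\bar a)$ contains a neighbourhood in $S$ of some vertex $s$. Apply the g.e.c.\ property in this neighbourhood to $A_1=\{a_i:i\in I\}$ and $A_0=\{a_j:j\in J\}\cap B_1(s)$. The resulting vertex satisfies $\psi(x,\bar a)$. It is therefore at distance at least $1$ from the remaining $a_j$ with $j\in J$, and is not adjacent to them either.

(2) One direction follows from (1). Suppose that $\cS$ is not spread, so that some $D=\varphi(\cS,\bar a)\setminus\bar a$ is non-empty and has empty interior. Choose $b\in D$ and $c\in S\setminus(D\cup\bar a)$ with $d(b,c)<1$. Lemma \ref{lem:free}, with $S_0=S\setminus(D\cup\{c\})$, gives a g.e.c.\ edge set $E_1$ with no edge from $c$ to $D$, such that adding the edge $bc$ gives a g.e.c.\ edge set $E_2$. These agree on $\bar ac$, but they disagree on $\exists x(\varphi(x,\bar a)\land x\notin\bar a\land x\mathrel{E}c)$.
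\end{proof}

\begin{remark}
Part (1) contains \cite[Theorem 3.3]{BKZ}. In that setting, a formula $\varphi(x,\bar a)$ of the defining structure, with $\bar a$ from a dense independent set $V$, has a solution in $V\setminus\bar a$ exactly when $\varphi(X,\bar a)$ contains a ball. By hypothesis this is a definable condition on $\bar a$. Hence the structure induced on $V$ eliminates quantifiers in a way which does not depend on $V$, and it is spread.
\end{remark}

The next proof uses the familiar device from forcing of assigning open sets to formulas. Quantifiers over $X$ are never evaluated, which is why no definability hypothesis is needed.

\begin{thm}\label{thm:generic}
Let $X$ be a complete separable metric space without isolated points. Suppose that $\LL$ is countable and that its symbols are interpreted by Borel relations on $X$, for example $\LL=\{B\}$. Then there is a complete $\LL\cup\{E\}$-theory $T$ with the following property. For a comeagre set of sequences $(x_i)\in X^{\NN}$, the set $S=\{x_i:i\in\NN\}$ is dense, the substructure $\cS$ on it is spread, and $(\cS,E)\vDash T$ for every g.e.c.\ edge set $E$ on $S$.
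\end{thm}
\begin{proof}
To each $\LL$-formula $\varphi(x_1,\ldots,x_m)$ we assign an open set $U_\varphi\subseteq X^m$, by induction on the number of connectives and quantifiers. If $\varphi$ is atomic, use the Baire property to choose $U_\varphi$ so that $U_\varphi\mathbin{\triangle}\varphi(X)$ is meagre. Put
\[
U_{\varphi\land\psi}=U_\varphi\cap U_\psi,\qquad
U_{\neg\varphi}=X^m\setminus\overline{U_\varphi},\qquad
U_{\exists y\psi(\bar x,y)}=\operatorname{pr}(U_\psi)\cup\bigcup_{i\leq m}U_{\psi(\bar x,x_i)},
\]
where $\operatorname{pr}:X^{m+1}\to X^m$ forgets the last coordinate. For $m\geq 1$, let $Z_m\subseteq X^m$ be a meagre $F_\sigma$ set containing the above symmetric differences and the boundaries of all the sets $U_\varphi\subseteq X^m$. Call $S$ \emph{generic} if it is dense and, for every $m$, no tuple of $m$ distinct points of $S$ lies in $Z_m$.

We claim that if $S$ is generic and $\bar a$ is a tuple of distinct points of $S$, then
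\begin{equation}\label{eq:truth}
\cS\vDash\varphi(\bar a)\iff\bar a\in U_\varphi .
\end{equation}
Atomic formulas and negations are handled by the choice of $Z_m$, and conjunctions are trivial. For the quantifier, $\bar a\in\operatorname{pr}(U_\psi)$ means that the open set $\{b:(\bar a,b)\in U_\psi\}$ is non-empty. This happens exactly when it meets the dense set $S\setminus\bar a$, that is, by induction, when $\psi(\bar a,y)$ has a solution in $S\setminus\bar a$. The sets $U_{\psi(\bar x,x_i)}$ account for the solutions in $\bar a$. This proves \eqref{eq:truth}.

By \eqref{eq:truth}, every set $\varphi(\cS,\bar a)\setminus\bar a$ is open in $S$, so $\cS$ is spread. The case $m=0$, where $X^0$ is a point, shows that all generic sets give elementarily equivalent $\LL$-structures. Theorem \ref{thm:criterion}(1) now provides $T$.

Finally, the dense sequences form a dense $G_\delta$ subset of $X^\NN$. The projection from $X^\NN$ to any $m$ distinct coordinates is continuous and open, so the preimage of $Z_m$ is meagre. Thus a comeagre set of sequences enumerate generic sets.
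\end{proof}

Any two comeagre subsets of $X^\NN$ meet, so $T$ is unique. We write $T(X)$ for its restriction to the language of graphs, which depends only on $(X,d)$. The theorem applies, for instance, to all non-zero separable Banach spaces and all complete Riemannian manifolds.

\subsection{Random vertex sets}
The theory $T(X)$ is also the almost sure theory for most measures. Give the space of Borel probability measures on $X$ the weak topology, which is Polish when $X$ is complete.

\begin{coro}
Let $X$ be complete. For a comeagre set of Borel probability measures $\mu$ on $X$, almost every i.i.d.\ sample from $\mu$ is dense and all g.e.c.\ graphs on it satisfy $T(X)$.
\end{coro}
\begin{proof}
It suffices that $\mu$ have full support and that $\mu^m(Z_m)=0$ for all $m$. For a non-empty open set $U$, the condition $\mu(U)>0$ is open and dense. For a closed set $C\subseteq Z_m$ and $\epsilon>0$, the condition $\mu^m(C)<\epsilon$ is open. It is dense as well. Indeed, any measure is a limit of uniform measures $\nu_k$ on $k$-element subsets of a fixed generic set, with $k\to\infty$, and $\nu_k^m(C)\leq m^2/k$. Now intersect countably many such conditions.
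\end{proof}

For o-minimal manifolds the volume measure has this property \cite[Section 3]{BKZ}. For smooth manifolds it need not. We use a standard observation, which goes back to \cite{BJ}.

\begin{lem}\label{lem:walk}
Consider a g.e.c.\ graph on a dense subset of a complete Riemannian manifold.
\begin{enumerate}
\item If finitely many vertices lie in a ball $B_1(m)$, then they have a common neighbour arbitrarily close to $m$.
\item For $k\geq2$, vertices $a,b$ are joined by a walk of length $k$ if and only if $d(a,b)<k$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), apply the g.e.c.\ property at a vertex close to $m$. For the non-trivial direction of (2), divide a minimizing geodesic from $a$ to $b$ into $k$ equal parts. Use (1) to choose, in turn, a vertex near each division point which is adjacent to the previous vertex, making the last one adjacent to $b$ as well.
\end{proof}

\begin{prop}\label{prop:example}
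There is a smooth Riemannian $2$-sphere $M$ such that almost every i.i.d.\ sample from the normalized area carries g.e.c.\ graphs with $2^{\aleph_0}$ different theories, and carries no g.e.c.\ model of $T(M)$. Moreover, two smooth densities of full support on $M$ give different almost sure theories in the sense of Remark \ref{rem:AFKP}.
\end{prop}
\begin{proof}
Let $g_0$ be the round metric on the unit sphere in $\RR^3$. Let $F$ be the union of the great circles through the poles whose longitudes lie in a Cantor set of positive measure. Then $F$ is closed, nowhere dense and of positive area. Choose a smooth function $\rho\geq0$ with zero set $F$, and let $g=(1+\eta\rho)^2g_0$. Since $\rho$ and $d\rho$ vanish on $F$, we have $\rho(z)=O(d_{g_0}(z,F)^2)$.

\begin{claim}
For small $\eta>0$, we have $\max_y d_g(x,y)\leq\pi$ if and only if $x\in F$.
\end{claim}
\begin{proof}
If $x\notin F$, then $\rho$ is bounded away from $0$ near $x$, so $d_g(x,-x)>\pi$.

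Suppose that $x$ lies on a great circle $\Gamma\subseteq F$. Write $y=-x\cos\epsilon+e\sin\epsilon$, where $e\perp x$ is a unit vector and $0\leq\epsilon\leq\pi$. If $\epsilon\geq\pi/4$, then $d_g(x,y)\leq(1+\eta\max\rho)\,3\pi/4\leq\pi$ for small $\eta$. Otherwise, take $m_0\in\Gamma\cap x^\perp$ with $\langle m_0,e\rangle\geq0$. Rotate it towards $e$ inside $x^\perp$ through the angle $\epsilon$, stopping if it reaches $e$. The resulting point $m$ satisfies $\langle m,e\rangle\geq\sin\epsilon$, so $\langle m,y\rangle\geq\sin^2\epsilon$. The arcs from $x$ to $m$ and from $m$ to $y$ thus have $g_0$-lengths $\pi/2$ and at most $\pi/2-\sin^2\epsilon$. Their endpoints are within $\epsilon$ of $\Gamma$. Each point of such an arc is a linear combination of the endpoints with coefficients in $[0,1]$, so it is within $O(\epsilon)$ of $\Gamma$. Hence
\[
d_g(x,y)\leq(1+C\eta\epsilon^2)(\pi-\sin^2\epsilon),
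\]
where $C$ depends only on $\rho$. This is at most $\pi$ for small $\eta$, uniformly in $\epsilon\leq\pi/4$.
\end{proof}

Obtain $M$ by multiplying all $g$-distances by $3/\pi$. Let $\theta(x)$ say that every vertex is joined to $x$ by a walk of length $3$. By the claim and Lemma \ref{lem:walk}, no vertex outside $F$ satisfies $\theta$ in any g.e.c.\ graph. A comeagre set of sequences avoid $F$, so $T(M)\vDash\neg\exists x\,\theta(x)$. Almost every sample from the density proportional to $\rho$ avoids $F$ too.

Now let $S$ be a sample from the normalized area. Almost surely $S$ is dense and $S\cap F$ has an infinite subset of diameter less than $1$. Almost surely, too, no two points of $S$ are at distance exactly $3$, since a metric sphere lies in the image of a null set under the exponential map. Then $\theta$ defines the non-empty set $S\cap F$ in every g.e.c.\ graph on $S$. By Lemma \ref{lem:free} with $S_0=S\setminus F$, the graph induced on $S\cap F$ can be made to consist of isolated vertices and disjoint cycles, with any prescribed set of lengths at least $3$. The theory records this set.
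\end{proof}

\section{How to detect the manifold}\label{sec:diffeo}

In this section we show that the theory determines the smooth manifold. Say that a bijection $f$ between metric spaces \emph{preserves the threshold} if
\[
d(x,y)\leq1\iff d(f(x),f(y))\leq1\qquad\text{for all }x,y.
\]

\begin{thm}\label{thm:diffeo}
Let $M$ be a closed Riemannian manifold with $\dim M\geq2$ and $\rad(M)>2$, and let $N$ be any complete Riemannian manifold. The following are equivalent.
\begin{enumerate}
\item $T(M)=T(N)$.
\item Some g.e.c.\ graph on a dense subset of $M$ is elementarily equivalent to some g.e.c.\ graph on a dense subset of $N$.
\item There is a diffeomorphism $M\to N$ which preserves the threshold.
\end{enumerate}
\end{thm}

The vertex sets in (2) need not be generic. Some assumption on the size of $M$ is necessary, since every space of diameter less than $1$ gives the theory of the Rado graph. We do not know whether the constant $2$ is optimal.

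We will obtain a correspondence between $M$ and $N$ from ultrapowers, show that it is a homeomorphism, and then show that it is smooth. Call a pair $(x,y)$ \emph{regular} if $x\neq y$ and $y$ is not in the cut locus of $x$. The \emph{direction} of $y$ at $x$ is then the initial unit vector of the unique minimizing geodesic from $x$ to $y$.

\begin{fact}[see {\cite[Chapter III]{Sakai}}]\label{fact:riem}
The following hold in a complete Riemannian manifold.
\begin{enumerate}
\item Geodesics do not branch: if $x\neq m$, $d(m,z_1)=d(m,z_2)$ and $d(x,z_i)=d(x,m)+d(m,z_i)$ for $i=1,2$, then $z_1=z_2$.
\item Regularity is an open and symmetric condition. It holds for $(x,y)$ if $y$ is an interior point of a minimizing geodesic starting at $x$.
\item Near a regular pair $(x,y)$ the function $d$ is smooth, and its gradient in $x$ is minus the direction of $y$. For fixed $x$ and $r>0$, taking directions is a homeomorphism from $\{y:(x,y)\text{ is regular and }d(x,y)=r\}$ onto an open subset of the unit tangent sphere at $x$.
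\end{enumerate}
\end{fact}

\subsection{The topology}

\begin{defn}
Let $M,N$ be closed Riemannian manifolds. A closed set $R\subseteq M\times N$ is \emph{admissible} if it projects onto both factors and, for any pairs $(x_i,x_i')\in R$ with $i=1,2,3$, not necessarily distinct,
\[
\bigcap_iB_1(x_i)\neq\emptyset\implies\bigcap_i\bar B_1(x'_i)\neq\emptyset,
\qquad
\bigcap_iB_1(x'_i)\neq\emptyset\implies\bigcap_i\bar B_1(x_i)\neq\emptyset .
\]
\end{defn}

By compactness, these implications pass from any subset of $M\times N$ to its closure. They also give, for $(x,x'),(y,y')\in R$,
\begin{equation}\label{eq:two}
d(x,y)<2\implies d(x',y')\leq2,\qquad d(x,y)>2\implies d(x',y')\geq2 .
\end{equation}

\begin{lem}\label{lem:ultra}
Assume condition (2) of Theorem \ref{thm:diffeo}. Then $N$ is closed, and there is an admissible $R\subseteq M\times N$ with the following property. If $x,y\in M$ and $d(x,y)<1$, then there are $(x,x'),(y,y')\in R$ with $d(x',y')\leq1$; and the same holds with $M$ and $N$ exchanged.
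\end{lem}
\begin{proof}
Let $G\equiv H$ be the two graphs. By Lemma \ref{lem:walk}, $G$ has finite diameter as a graph, and hence so does $H$. Thus $N$ is bounded, and it is compact by the Hopf--Rinow theorem.

By the Keisler--Shelah theorem \cite{Shelah}, there are an ultrafilter $\mathcal U$ and an isomorphism of ultrapowers $\Phi:G^{\mathcal U}\to H^{\mathcal U}$. For $a\in G^{\mathcal U}$, let $p(a)\in M$ and $p'(a)\in N$ be the $\mathcal U$-limits of $a$ and $\Phi(a)$. Let $R$ be the closure of the set of pairs $(p(a),p'(a))$. Its projections are closed and contain the vertex sets, so they are onto.

If $a,b$ are adjacent, then $d(p(a),p(b))\leq 1$ and $d(p'(a),p'(b))\leq1$. Suppose that three balls $B_1(p(a_i))$ have a common point. By Lemma \ref{lem:walk}(1) and {\L}o\'s's theorem, the $a_i$ have a common neighbour $b$, and $p'(b)$ lies in each $\bar B_1(p'(a_i))$. By symmetry, $R$ is admissible. Finally, if $d(x,y)<1$, then $G$ has adjacent vertices arbitrarily close to $x$ and $y$. The last assertion follows by compactness and symmetry.
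\end{proof}

We must rule out that $R$ relates two points to the same point. The next lemma shows that this would force $R$ to collapse an open set. Say that $R$ is \emph{constant near} $z$ if the image under $R$ of some neighbourhood of $z$ is a single point.

\begin{lem}\label{lem:collapse}
Let $M,N$ be any closed Riemannian manifolds and let $R\subseteq M\times N$ be admissible. If $(x_1,x'),(x_2,x')\in R$ and $d(z,x_1)<2<d(z,x_2)$, then $R$ is constant near $z$.
\end{lem}
\begin{proof}
Choose $m\in B_1(z)\cap B_1(x_1)$, and consider the neighbourhood
\[
U=\{y\in B_1(m):d(y,x_2)>2\}
\]
of $z$. Let $(z_1,z_1'),(z_2,z_2')\in R$ with $z_1,z_2\in U$. By \eqref{eq:two}, applied with $x_1$ and with $x_2$, we have $d(z_i',x')=2$. The open unit balls around $x_1,z_1,z_2$ contain $m$, so some $m'$ is at distance at most $1$ from each of $x',z_1',z_2'$. Then $m'$ is a midpoint of $x'$ and $z_i'$ for both $i$. Fact \ref{fact:riem}(1) gives $z_1'=z_2'$.
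\end{proof}

Call $x$ and $y$ \emph{partners} if $(x,y)$ is regular and $d(x,y)=2$. In that case $y$ is a limit of points at distance less than $2$ from $x$, and also of points at distance greater than $2$ from $x$.

\begin{lem}\label{lem:chain}
Let $M$ be closed, with $\dim M\geq2$ and $\rad(M)>2$. Then every point has infinitely many partners, and any two points are connected by a finite chain of partners.
\end{lem}
\begin{proof}
Let $p\in M$. There is a minimizing geodesic of length greater than $2$ starting at $p$, so $p$ has a partner. Since $\dim M\geq2$, Fact \ref{fact:riem} gives an arc $A$ of partners of $p$ and an open neighbourhood $U$ of $p$ such that all pairs in $U\times A$ are regular. Take distinct $q_1,q_2\in A$. The gradients of $d(\cdot,q_1)$ and $d(\cdot,q_2)$ at $p$ are distinct unit vectors $e_1,e_2$. Moving from $p$ in the direction $e_2-e_1$, we see that the open set
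\[
\{x\in U:d(x,q_1)<2<d(x,q_2)\}
\]
is non-empty. By the intermediate value theorem, each of its points has a partner in $A$.

So each class of the equivalence relation generated by partnership has an interior point. If $x,y$ are partners, then by the implicit function theorem every point near $y$ has a partner near $x$. Hence a partner of an interior point of a class is again an interior point. Thus all classes are open, and there is only one because $M$ is connected.
\end{proof}

\begin{prop}\label{prop:homeo}
Let $M,N$ be closed Riemannian manifolds, with $\dim M\geq2$ and $\rad(M)>2$. Then every admissible $R\subseteq M\times N$ is the graph of a homeomorphism.
\end{prop}
\begin{proof}
Suppose that $R$ is constant near $z$, and let $w$ be a partner of $z$. There are $x_1,x_2$ arbitrarily close to $z$ with $d(w,x_1)<2<d(w,x_2)$, so $R$ is constant near $w$ by Lemma \ref{lem:collapse}. By Lemma \ref{lem:chain}, $R$ is then constant near every point. This makes $N$ a single point, which is absurd. So $R$ is constant near no point.

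Let $(x_1,x'),(x_2,x')\in R$. By Lemma \ref{lem:collapse}, $B_2(x_1)\subseteq\bar B_2(x_2)$ and $B_2(x_2)\subseteq\bar B_2(x_1)$. Taking closures, the two closed balls are the same set $K$. Choose $w\notin K$, and let $m\in K$ be nearest to $w$. A minimizing geodesic from $w$ to $x_i$ reaches $K$ at time $d(w,x_i)-2$. Therefore
\[
d(w,m)+2\leq d(w,x_i)\leq d(w,m)+d(m,x_i)\leq d(w,m)+2 ,
\]
and Fact \ref{fact:riem}(1) gives $x_1=x_2$. Thus $R^{-1}$ is the graph of a surjection $\pi:N\to M$, which is continuous because $R$ is closed.

It remains to show that $\rad(N)>2$ and $\dim N\geq2$, since the same argument then applies with $M$ and $N$ exchanged. Fix $x'\in N$ and let $x=\pi(x')$. The set $\pi^{-1}(M\setminus\bar B_2(x))$ is open and non-empty. It misses $B_2(x')$ by \eqref{eq:two}, so it misses $\bar B_2(x')$. Hence $\rad(N)>2$.

Suppose that $N$ is a circle. Only two points are at distance $2$ from $x'$, so $x$ has a partner $w$ which is the image of neither. Approximate $w$ from inside $B_2(x)$ and from outside $\bar B_2(x)$. By \eqref{eq:two} and compactness we get $w_1',w_2'\in\pi^{-1}(w)$ with $d(x',w_1')\leq2\leq d(x',w_2')$, and both inequalities are strict by the choice of $w$. Lemma \ref{lem:collapse}, applied to $R^{-1}$, shows that $\pi$ is constant near $x'$. As $x'$ was arbitrary, $\pi$ is constant, a contradiction.
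\end{proof}

\subsection{The smooth structure}
We use unit spheres to build $n+1$ local foliations which are respected by the homeomorphism. That a homeomorphism between such webs is smooth is a phenomenon due to Dufour and Jean \cite{DJ}. We include a proof of the case we need.

\begin{prop}\label{prop:smooth}
Let $M,N$ be closed Riemannian manifolds, with $n=\dim M\geq2$ and $\rad(M)>2$. Then every homeomorphism $f:M\to N$ which preserves the threshold is a diffeomorphism.
\end{prop}
\begin{proof}
By invariance of domain, $\dim N=n$. Write $x'$ for $f(x)$. Let $D(x)$ be the set of $y$ such that $(x,y)$ and $(x',y')$ are both regular pairs at distance $1$. Note that $y\in D(x)$ if and only if $x\in D(y)$.

The set $D(x)$ is non-empty. Indeed, $f$ preserves the relation $d\leq2$, which is the composite of $d\leq1$ with itself. Since $\bar B_2(x)\neq M$, this ball has a boundary point $z$, and $z'$ is a boundary point of $\bar B_2(x')$. So $d(x,z)=d(x',z')=2$. If $y$ is a midpoint of $x$ and $z$, then $y'$ is a midpoint of $x'$ and $z'$, and $y\in D(x)$ by Fact \ref{fact:riem}(2).

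Near a regular pair, $\{d=1\}$ is the boundary of $\{d\leq1\}$. So for $y\in D(x)$ we have
\begin{equation}\label{eq:sphere}
d(a,b)=1\iff d(a',b')=1\qquad\text{for all }(a,b)\text{ near }(x,y).
\end{equation}
Hence taking directions identifies $D(x)$ homeomorphically with an open subset of the unit sphere of $T_xM$, and also, through $f$, with an open subset of the unit sphere of $T_{x'}N$. Say that a tuple from $D(x)$ is in \emph{general position} if any $n$ or fewer of its directions are linearly independent, both in $T_xM$ and in $T_{x'}N$. As $n\geq2$, a proper subspace meets the unit sphere in a nowhere dense set. So every tuple in general position extends to a longer one.

\begin{claim}
Let $y\in D(p)$. There are smooth functions $u$ near $p$ and $\tilde u$ near $p'$, and a continuous strictly monotone function $\theta$ near $0$, such that $u(p)=\tilde u(p')=0$ and $\tilde u\circ f=\theta\circ u$ near $p$. The gradients of $u$ at $p$ and of $\tilde u$ at $p'$ are non-zero multiples of the directions of $y$ and $y'$.
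\end{claim}
\begin{proof}
Extend $p\in D(y)$ to a tuple $p,z_2,\ldots,z_n\in D(y)$ in general position. Near $y$, the equations $d(\cdot,z_i)=1$ cut out a smooth curve. Parametrize it regularly as $c(t)$ with $c(0)=y$. By general position, $t\mapsto d(p,c(t))$ has non-zero derivative at $0$. So for $x$ near $p$ the equation $d(x,c(t))=1$ has a unique small solution $t=u(x)$. By the implicit function theorem, $u$ is smooth and has the stated gradient. Define $\tilde c$ and $\tilde u$ in the same way from $y',p',z_2',\ldots,z_n'$.

By \eqref{eq:sphere}, $f(c(t))=\tilde c(\theta(t))$ for a continuous injective function $\theta$ with $\theta(0)=0$. By \eqref{eq:sphere} again, $d(x',\tilde c(\theta(u(x))))=1$ for $x$ near $p$. Thus $\tilde u(x')=\theta(u(x))$.
\end{proof}

Fix $p\in M$, choose $y_0,\ldots,y_n\in D(p)$ in general position, and let $u_i,\tilde u_i,\theta_i$ be given by the claim. Then $(u_1,\ldots,u_n)$ and $(\tilde u_1,\ldots,\tilde u_n)$ are coordinates near $p$ and $p'$, and in these coordinates
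\[
f(t_1,\ldots,t_n)=(\theta_1(t_1),\ldots,\theta_n(t_n)).
\]
We show that $\theta_1$ is smooth near $0$; the other $\theta_i$ are treated in the same way. Express $u_0$ and $\tilde u_0$ in these coordinates, and set all variables but the first two equal to $0$. We get smooth functions $U,\tilde U$ of two variables with
\[
\theta_0(U(s,t))=\tilde U(\theta_1(s),\theta_2(t)).
\]
By general position, none of their first partial derivatives vanishes at the origin. Solving for the first argument of $\tilde U$ gives a smooth function $W$ such that, for small $s,t$,
\begin{equation}\label{eq:web}
\theta_1(s)=W\big(\theta_0(U(s,t)),\theta_2(t)\big).
\end{equation}
Being monotone, $\theta_0$ is differentiable at some point $a$, which we may take as close to $0$ as we wish. The implicit function theorem gives smooth functions $\tau,\sigma$ near $0$ with $U(s,\tau(s))=a$ and $\tilde U(r,\sigma(r))=\theta_0(a)$. By uniqueness, $\theta_2(\tau(s))=\sigma(\theta_1(s))$.

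Given a small $s$, freeze $t$ at the value $\tau(s)$ in \eqref{eq:web}. The chain rule shows that $\theta_1$ is differentiable at $s$, with
\[
\theta_1'(s)=\partial_1W\big(\theta_0(a),\sigma(\theta_1(s))\big)\,\theta_0'(a)\,\partial_1U(s,\tau(s)).
\]
The right side is a smooth function of $(s,\theta_1(s))$, so $\theta_1$ is smooth. Thus $f$ is smooth. Once the sets $D(x)$ are known to be non-empty, the argument is symmetric in $M$ and $N$, so $f^{-1}$ is smooth too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diffeo}]
Condition (1) implies (2) by Theorem \ref{thm:generic} and Lemma \ref{lem:free}.

Assume (2), and take $R$ from Lemma \ref{lem:ultra}. By Proposition \ref{prop:homeo} it is the graph of a homeomorphism $f$. By the lemma, $d(x,y)<1$ implies $d(f(x),f(y))\leq1$. By continuity, so does $d(x,y)\leq1$. The same holds for $f^{-1}$, so $f$ preserves the threshold. Proposition \ref{prop:smooth} gives (3).

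Assume that $f$ is as in (3). The sets $\{d=1\}$ are closed and nowhere dense in $M^2$ and $N^2$, and $f$ induces a homeomorphism $M^\NN\to N^\NN$. So there is a countable set $S\subseteq M$ such that $S$ and $f(S)$ are both generic and neither has two points at distance exactly $1$. Then $f$ carries a g.e.c.\ graph on $S$ to a g.e.c.\ graph on $f(S)$, and (1) follows.
\end{proof}

\section{How to detect the metric}\label{sec:metric}

Throughout this section, $(M,g)$ is a closed Riemannian manifold of dimension $n\geq2$. We say that $M$ is \emph{elementarily rigid} if every complete Riemannian manifold $N$ satisfying condition (2) of Theorem \ref{thm:diffeo} is isometric to $M$. In particular, $T(M)$ then characterizes $M$ among complete Riemannian manifolds. For $\delta>0$ let $M_\delta=(M,\delta^{-2}g)$, so that distance $1$ in $M_\delta$ is distance $\delta$ in $M$.

\begin{thm}\label{thm:isometry}
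There is a finite set $\Res(M)$ such that $M_\delta$ is elementarily rigid for every $\delta\in(0,\frac12\inj(M))\setminus\Res(M)$. Every element of $\Res(M)$ is at least
\[
\frac{n-1}{6(n+1)}\conv(M),
\]
and $\Res(M)$ is empty if $M$ has no conjugate points. In particular, $M$ is elementarily rigid if $\conv(M)>18$, or if $\inj(M)>2$ and $M$ has no conjugate points.
\end{thm}

The exceptional set has an explicit description. Let $\phi_t$ be the geodesic flow on the unit tangent bundle $SM$.

\begin{defn}
A number $\delta>0$ is \emph{resonant} if there is a smooth field of quadratic forms on $M$ which, as a function on $SM$, is invariant under $\phi_\delta$ but not under the whole flow. Let $\Res(M)$ be the set of resonant numbers less than $\frac12\inj(M)$.
\end{defn}

\begin{prop}\label{prop:metric}
Suppose that $0<\delta<\inj(M)$ and that $\delta$ is not resonant. If $h$ is a Riemannian metric on $M$ with $\{d_h\leq\delta\}=\{d_g\leq\delta\}$, then $h=g$.
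\end{prop}
\begin{proof}
Let $\phi^g_t$ and $\phi^h_t$ be the Hamiltonian flows of the norms $|\xi|_g$ and $|\xi|_h$ on non-zero covectors. Each preserves its own norm, commutes with multiplication by positive scalars, and projects to unit speed geodesics. We first show that $\phi^g_\delta=\phi^h_\delta$.

Let $\xi\in T_x^*M$ with $|\xi|_g=1$, and let $\zeta=\phi_\delta^g(\xi)\in T_y^*M$. Since $\delta<\inj(M)$, the function $d_g$ is smooth near $(x,y)$, with value $\delta$ and differential $(-\xi,\zeta)$ at that point. So $(x,y)$ is a boundary point of $\{d_g\leq\delta\}=\{d_h\leq\delta\}$, and $d_h(x,y)=\delta$. Take a minimizing $h$-geodesic from $x$ to $y$. Let $m$ be its midpoint, and let $\xi_1$ and $\zeta_1=\phi^h_\delta(\xi_1)$ be its initial and final $h$-unit covectors. The function
\[
\rho(a,b)=d_h(a,m)+d_h(m,b)
\]
is smooth near $(x,y)$, with value $\delta$ and differential $(-\xi_1,\zeta_1)$ at that point. As $\rho\geq d_h$, we have $\{\rho\leq\delta\}\subseteq\{d_g\leq\delta\}$. Hence the two non-zero differentials are positive multiples of each other. This gives $\phi^h_\delta(\xi)=\zeta$, as required. It also shows that the endpoints of any geodesic of length $\delta$, for either metric, are at distance $\delta$ in both metrics.

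The quadratic form $|\xi|_h^2$ is therefore invariant under $\phi^g_\delta$. Identify vectors and covectors by means of $g$. Since $\delta$ is not resonant, $|\xi|_h$ is invariant under every $\phi_t^g$. So the Poisson bracket of the two norms vanishes, and $|\xi|_g$ is invariant under every $\phi_t^h$. The facts we use from now on are symmetric in $g$ and $h$.

Let $\Lambda$ be the maximum of $|\xi|_h/|\xi|_g$, attained at $\xi_0$. The function $|\xi|_h-\Lambda|\xi|_g$ is non-positive and vanishes along the orbit $\phi_t^g(\xi_0)$, so its differential vanishes there. Along this orbit, the Hamiltonian vector field of $|\xi|_h$ is thus $\Lambda$ times that of $|\xi|_g$. So the underlying $g$-geodesic $\gamma$ has $|\dot\gamma|_h=1/\Lambda$, and
\[
\delta=d_h(\gamma(0),\gamma(\delta))\leq\delta/\Lambda .
\]
Hence $|\xi|_h\leq|\xi|_g$ for all $\xi$. By symmetry, $g=h$.
\end{proof}

\subsection{Resonant numbers}
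It remains to bound $\Res(M)$. A resonance will produce an eigenfunction of the geodesic flow which varies slowly along the fibres of $SM$, and we will show that there are few of these.

We use the standard calculus on $SM$. Let $\bX$ be the generator of $\phi_t$. The gradient of a function $u$ for the Sasaki metric has three orthogonal components: $\bX u$, the horizontal part $\hg u$ and the vertical part $\vg u$. At $v\in SM$ the last two are regarded as vectors in $v^\perp$. On such fields $\bX$ acts by covariant differentiation along geodesics. Let $\cK$ be the curvature operator on $v^\perp$, so that the Jacobi equation is $J''+\cK J=0$. We allow complex values and use Hermitian products. The symbols $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2$ of the Liouville measure, which is invariant under the flow.

\begin{fact}[{\cite[Lemma 2.1]{PSU}}]\label{fact:comm}
On smooth functions, $[\bX,\vg]=-\hg$ and $[\bX,\hg]=\cK\vg$. Moreover, for smooth $u,w$,
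\[
(n-1)(\bX u,w)=(\hg u,\vg w)-(\vg u,\hg w).
\]
\end{fact}

The \emph{conjugate radius} $r_c(M)$ is the infimum of the lengths of geodesic segments with conjugate endpoints. The \emph{focal radius} $r_f(M)$ is the infimum of the $t>0$ such that $|J|'(t)=0$ for some non-zero normal Jacobi field $J$ with $J(0)=0$ along a unit speed geodesic. Either may be infinite.

\begin{fact}[{\cite[Section 2]{Dibble}}]\label{fact:radii}
We have $\inj(M)\leq r_c(M)$ and $\conv(M)\leq r_f(M)\leq\frac12r_c(M)$.
\end{fact}

Given a smooth function $u$ on $SM$, put $u_t=u\circ\phi_{-t}$, and for $v\in SM$ put
\[
J^u_v(t)=(\vg u_t)(\phi_tv).
\]
Since $\partial_tu_t=-\bX u_t$, Fact \ref{fact:comm} gives $(J^u_v)'(t)=-(\hg u_t)(\phi_tv)$ and $(J^u_v)''=-\cK J^u_v$. So $J^u_v$ is a normal Jacobi field along the geodesic of $v$. By invariance of the measure,
\begin{equation}\label{eq:energy}
\int_{SM}|J^u_v(t)|^2\,dv=\|\vg u_t\|^2 .
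\end{equation}

\begin{lem}\label{lem:eigen}
Let $q$ be a smooth function on $SM$ with $\bX q=i\omega q$, where $\omega\in\RR$. Then $\|\hg q\|^2=(\cK\vg q,\vg q)$, and for every finite $L$ with $0<L\leq r_c(M)$,
\begin{equation}\label{eq:eigen}
(n-1)\,|\omega|\,\|q\|^2\leq\frac{2\pi}{L}\,\|\vg q\|^2 .
\end{equation}
\end{lem}
\begin{proof}
Here $q_t=e^{-i\omega t}q$, so the integral \eqref{eq:energy} equals $\|\vg q\|^2$ for all $t$. Differentiating it twice at $t=0$ gives the first identity.

Write $J=J^q_v$. By the Jacobi equation, $b(v)=\im\langle J,J'\rangle$ does not depend on $t$. Evaluating it at $t=0$ and using Fact \ref{fact:comm} with $u=w=q$, we get
\[
(n-1)\,|\omega|\,\|q\|^2=2\,\Big|\int_{SM}b(v)\,dv\Big| .
\]
As $L\leq r_c(M)$, the index form is non-negative on fields along $[0,L]$ which vanish at both ends. Apply this to the real and imaginary parts of $\psi J$, where $\psi$ is a complex function with $\psi(0)=\psi(L)=0$. We have $|J'|^2-\langle\cK J,J\rangle=(\re\langle J,J'\rangle)'$, so integration by parts gives
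\[
0\leq\int_0^L\big(|(\psi J)'|^2-|\psi|^2\langle\cK J,J\rangle\big)\,dt
=\int_0^L\big(|\psi'|^2|J|^2-2\,b(v)\im(\psi'\bar\psi)\big)\,dt .
\]
Take $\psi(t)=e^{\pm i\pi t/L}\sin(\pi t/L)$. Then $|\psi'|=\pi/L$ and $\int_0^L\im(\psi'\bar\psi)\,dt=\pm\pi/2$. The two signs together give
\[
|b(v)|\leq\frac{\pi}{L^2}\int_0^L|J^q_v(t)|^2\,dt .
\]
Integrating over $SM$ proves \eqref{eq:eigen}.
\end{proof}

\begin{coro}\label{cor:finite}
For each $C>0$ there are only finitely many $\omega\in\RR$ for which $\bX q=i\omega q$ has a smooth solution $q\neq0$ with $\|\vg q\|^2\leq C\|q\|^2$.
\end{coro}
\begin{proof}
Choose one such $q$ of norm $1$ for each $\omega$. These functions are orthonormal, since $\bX$ is skew-symmetric. Lemma \ref{lem:eigen} bounds $\|\hg q\|$ and $\|\bX q\|=|\omega|$ in terms of $C$ and $M$. So the family is bounded in the Sobolev space $H^1(SM)$. By Rellich's theorem it is precompact in $L^2(SM)$, and hence finite.
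\end{proof}

\begin{prop}\label{prop:res}
The set $\Res(M)$ is finite, its elements are at least $\frac{n-1}{6(n+1)}\conv(M)$, and it is empty if $M$ has no conjugate points.
\end{prop}
\begin{proof}
Consider non-zero normal Jacobi fields $J$ with $J(0)=0$. By compactness and the absence of conjugate points, $|J(t)|/(t|J'(0)|)$ lies between two positive constants for $0<t\leq\frac12\inj(M)$. So there is a constant $c$, depending only on $M$, such that $|J(t)|\leq c|J(\delta)|$ whenever $0\leq t\leq\delta\leq\frac12\inj(M)$. When $\delta\leq\conv(M)$ we may use $c=1$ instead, because $|J|$ increases up to the focal radius. Any normal Jacobi field is the sum of one vanishing at $0$ and one vanishing at $\delta$. It therefore satisfies
\begin{equation}\label{eq:interp}
|J(t)|\leq c\,\big(|J(0)|+|J(\delta)|\big)\qquad(0\leq t\leq\delta).
\end{equation}

Let $\delta\in\Res(M)$, witnessed by the quadratic form $Q$, and put $P=\bX Q\neq0$. Then $t\mapsto P_t$ has period $\delta$ and mean zero. On each fibre, $P(v)=(\nabla_vQ)(v,v)$ is a cubic polynomial, so it is a sum of spherical harmonics of degree $m\leq3$. Their Laplace eigenvalues are $m(m+n-2)\leq3(n+1)$, and thus $\|\vg P\|^2\leq3(n+1)\|P\|^2$. Apply \eqref{eq:interp} to $J_v^P$ and take $L^2$ norms in $v$. By \eqref{eq:energy} and $P_\delta=P$, we obtain
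\[
\|\vg P_t\|^2\leq4c^2\|\vg P\|^2\leq C\|P\|^2,\qquad\text{where } C=12c^2(n+1).
\]

Now take Fourier coefficients in $t$:
\[
q^{(k)}=\frac1\delta\int_0^\delta e^{2\pi ikt/\delta}P_t\,dt\qquad(k\in\ZZ).
\]
These are smooth functions with $\bX q^{(k)}=(2\pi ik/\delta)\,q^{(k)}$ and $q^{(0)}=0$. By Parseval's identity,
\[
\sum_k\|\vg q^{(k)}\|^2=\frac1\delta\int_0^\delta\|\vg P_t\|^2\,dt\leq C\|P\|^2=C\sum_k\|q^{(k)}\|^2 .
\]
So there is $k\neq0$ with $q^{(k)}\neq0$ and $\|\vg q^{(k)}\|^2\leq C\|q^{(k)}\|^2$.

By Corollary \ref{cor:finite}, $2\pi k/\delta$ lies in a finite set of non-zero numbers which depends only on $M$. As $k$ is an integer and $\delta<\frac12\inj(M)$, this leaves finitely many possibilities for $\delta$. Moreover, \eqref{eq:eigen} with $|\omega|\geq2\pi/\delta$ gives
\[
(n-1)L\leq12c^2(n+1)\,\delta\qquad\text{for every finite }L\leq r_c(M).
\]
This is impossible if $r_c(M)=\infty$. If $\delta\leq\conv(M)$, we may take $c=1$ and, by Fact \ref{fact:radii}, $L=2\conv(M)$. This gives the stated lower bound, which is trivial if $\delta>\conv(M)$.
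\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:isometry}]
Let $0<\delta<\frac12\inj(M)$ be non-resonant. Suppose that a g.e.c.\ graph on $M_\delta$ is elementarily equivalent to one on a complete manifold $(N,g_N)$. We have $\rad(M_\delta)\geq\inj(M)/\delta>2$, so Theorem \ref{thm:diffeo} gives a diffeomorphism $f:M_\delta\to N$ which preserves the threshold. Proposition \ref{prop:metric}, applied to $h=\delta^2f^*g_N$, shows that $f$ is an isometry. The assertions about $\Res(M)$ are Proposition \ref{prop:res}. For the last sentence of the theorem, take $\delta=1$ and note that $6(n+1)/(n-1)\leq18$.
\end{proof}

The same argument gives the following case of the conjecture in \cite{MS}.

\begin{coro}\label{cor:BQ}
Let $0<r<\frac14\inj(M)$ with $2r\notin\Res(M)$; any $r<\frac1{36}\conv(M)$ will do. Then every bijection $f:M\to M$ such that $d(x,y)=r\iff d(f(x),f(y))=r$ is an isometry.
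\end{coro}
\begin{proof}
The spheres of radius $r$ around $x$ and $y$ meet if and only if $d(x,y)\leq2r$. Indeed, if $d(x,y)\leq2r$, then the first sphere is connected and contains points at distances $|d(x,y)-r|\leq r$ and $d(x,y)+r\geq r$ from $y$. So $f$ preserves the threshold on $M_{2r}$, and the closure of its graph is admissible. Now apply Propositions \ref{prop:homeo}, \ref{prop:smooth} and \ref{prop:metric}.
\end{proof}

\begin{remark}
Resonant numbers do occur between $\frac12\inj(M)$ and $\inj(M)$. On the unit sphere, $\phi_t$ multiplies $x+iv$ by $e^{-it}$. So the quadratic form $x_1^3|v|^2-3x_1v_1^2$, which equals $\re\big((x_1+iv_1)^3\big)$ on unit vectors, shows that $2\pi/3$ is resonant. We know of no resonant number below $\frac12\inj(M)$, but we have not been able to exclude them.
\end{remark}

\begin{question}
Is $\Res(M)$ always empty? Is every closed Riemannian manifold of dimension at least $2$ and injectivity radius greater than $2$ elementarily rigid?
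\end{question}

\end{document}
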